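# A short direct proof of isoperimetric rigidity under a scalar curvature lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Cheng proved that an open set with scalar curvature at least $n(n-1)K$ has constant sectional curvature $K$ if its isoperimetric profile is at least that of the space form, up to an error $o(\beta^{(n+3)/n})$. We prove this in about two pages by testing the hypothesis on explicit perturbed balls. The proof uses the Riccati equation, the contracted Bianchi identity and Jensen's inequality. An appendix, not needed for this theorem, gives short proofs of Cheng's entropy expansions and comparison theorems.

## 1. Introduction

Let $V$ be a nonempty open subset of a smooth Riemannian manifold $(M^n,g)$. Its isoperimetric profile is
$$I(V,\beta)=\inf\{\operatorname{Area}(\partial\Omega):\ \Omega\Subset V,\ \partial\Omega\text{ smooth},\ \operatorname{Vol}(\Omega)=\beta\}.$$
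Let $M_K^n$ be the complete simply connected space form of curvature $K\in\mathbb R$.

**Theorem 1.** *Let $n\ge2$. Suppose that $\operatorname{Sc}\ge n(n-1)K$ on $V$ and*
$$\limsup_{\beta\downarrow0}\ \beta^{-\frac{n+3}{n}}\bigl(I(V,\beta)-I(M_K^n,\beta)\bigr)\ \ge\ 0. \tag{1}$$
*Then $\operatorname{Sec}\equiv K$ on $V$.*

This contains [C2, Theorem 1.1], which assumes $n\ge3$ and $I(V,\beta)\ge I(M^n_K,\beta)-o(\beta^{(n+3)/n})$ for all small $\beta$.

**Previous work.** In dimension three, Eichmair [E] obtained this rigidity (written there for $K=1$) from the Gray–Vanhecke expansion [GV] for geodesic balls. For $n\ge4$ the relevant coefficient for balls can have the wrong sign. Cheng [C1] treated $K=0$, without the error term, by Ricci flow.

The only proof of the general case that I know is Cheng's [C2]. It has four parts:

1. a second-order expansion of the logarithmic Sobolev functional on Ricci-corrected Gaussians, based on the fourth-order tensor expansion of the volume form;
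2. sharp second-order asymptotics for the optimal logarithmic Sobolev constant of $M_K^n$, using the Bakry–Émery criterion, minimizers and barrier estimates;
3. a quantitative Schwarz rearrangement linking these to the profile;
4. the orthogonal decomposition of the curvature tensor.

The recent work of Cheng and Lu [CL] on the Nash inequality uses analogues of parts 1 and 4.

**What is new.** The proof below uses none of these four parts, and it treats all $n$ and $K$ at once. Curvature enters its final step through only two spherical averages: the mean square $P$ of the shifted Jacobi operator, and the mean square $Q$ of its trace. The theorem reduces to $Q\le2P$, which follows from Jensen's inequality. The weaker hypothesis (1) costs nothing extra.

The idea of a Ricci correction is not new. Cheng uses one for Gaussians. Our domains are first approximations to the nearly constant mean curvature spheres of Ye [Y], Pacard–Xu [PX] and Nardulli [N]. Expansions to the order needed here occur in [PX], so I claim no novelty for the coefficient (11) itself, only for its short derivation and the sign argument. No result of these papers is used.

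Apart from basic Riemannian geometry, the proof quotes one theorem, also used in [C2]: geodesic balls in $M_K^n$ have the least boundary area for their volume [BZ]. It serves only to identify $I(M_K^n,\beta)$.

## 2. Proof of Theorem 1

Fix $p\in V$ and use polar coordinates $\exp_p(r\theta)$. Write $\langle\cdot\rangle$ for the average over the unit sphere of $T_pM$, and $\sigma$ for the area of that sphere. Recall that odd moments vanish and
$$\langle\theta_i\theta_j\rangle=\frac{\delta_{ij}}n,\qquad
\langle\theta_i\theta_j\theta_k\theta_l\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n(n+2)}. \tag{2}$$
The volume element of $g$ is $J(r,\theta)\,dr\,d\theta$. That of $M_K^n$ is $A(r)\,dr\,d\theta$, where $A=s^{n-1}$, $s''=-Ks$, $s(0)=0$ and $s'(0)=1$. Primes denote $r$-derivatives, and all error terms are uniform in $\theta$.

For a unit vector $\theta$, define the symmetric operator
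$$T_\theta X=R(X,\theta)\theta-K\bigl(X-g(X,\theta)\theta\bigr).$$
Put $E=\operatorname{Ric}-(n-1)Kg$ and, at the point $p$,
$$q(\theta)=\operatorname{tr}T_\theta=E(\theta,\theta),\qquad P=\langle|T_\theta|^2\rangle,\qquad Q=\langle q^2\rangle,$$
with the Hilbert–Schmidt norm. For a unit vector $X\perp\theta$ we have $g(T_\theta X,X)=\operatorname{Sec}(X,\theta)-K$. So it suffices to prove $P=0$.

### Step 1. How the hypothesis is used

*Let $k\in\{2,4\}$. Let $\Omega_\rho\Subset V$ be smooth domains whose volume is continuous in $\rho$, and suppose that as $\rho\downarrow0$*
$$\frac{\operatorname{Vol}(\Omega_\rho)}\sigma=\int_0^\rho A\,dr+(v+o(1))\rho^{n+k},\qquad
\frac{\operatorname{Area}(\partial\Omega_\rho)}\sigma=A(\rho)+(a+o(1))\rho^{n+k-1}.$$
*Then*
$$a-(n-1)v\ge0. \tag{3}$$

Indeed, $A\sim r^{n-1}$ and $A'\sim(n-1)r^{n-2}$. So the model ball of volume $\beta=\operatorname{Vol}(\Omega_\rho)$ has radius $\rho+(v+o(1))\rho^{k+1}$, and its boundary area divided by $\sigma$ is $A(\rho)+((n-1)v+o(1))\rho^{n+k-1}$. Hence
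$$I(V,\beta)-I(M_K^n,\beta)\le\sigma\bigl(a-(n-1)v+o(1)\bigr)\rho^{n+k-1}.$$
By continuity, $\beta\sim\sigma\rho^n/n$ takes all small positive values. Since $k\le4$, failure of (3) would contradict (1).

### Step 2. The volume element

Let $\gamma(r)=\exp_p(r\theta)$, and let $S=r^{-1}\mathrm{Id}+O(r)$ be the shape operator of the geodesic spheres along $\gamma$. It satisfies $\operatorname{tr}S=J'/J$ and the Riccati equation $S'+S^2+R(\cdot,\gamma')\gamma'=0$ on $\gamma'^\perp$. In terms of $U=S-(s'/s)\mathrm{Id}=O(r)$, the equation reads
$$(s^2U)'=-s^2\,(T_{\gamma'}+U^2).$$
Integrating in a parallel frame gives $U=-\frac r3T_\theta+O(r^2)$.

The function $\varphi=\log(J/A)$ is smooth in $(r,\theta)$ up to $r=0$, vanishes there, and has $\varphi'=\operatorname{tr}U$. Taking the trace of the last display gives
$$(s^2\varphi')'=-s^2\Bigl(E(\gamma',\gamma')+\frac{r^2}9|T_\theta|^2+O(r^3)\Bigr). \tag{4}$$
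In particular,
$$\varphi=-\frac q6r^2+O(r^3),\qquad J=A-\frac q6r^{n+1}+O(r^{n+2}). \tag{5}$$
These are Taylor expansions of smooth functions, so they may be differentiated in $r$.

By (5), the geodesic balls about $p$ satisfy the assumptions of Step 1 with $k=2$, $a=-\langle q\rangle/6$ and $v=a/(n+2)$. Thus (3) gives $\operatorname{tr}E(p)=n\langle q\rangle\le0$. Since $p$ is arbitrary and $\operatorname{tr}E\ge0$ by hypothesis,
$$\operatorname{tr}E=\operatorname{Sc}-n(n-1)K\equiv0\quad\text{on }V.$$

Next, Taylor's formula along $\gamma$ gives
$$E(\gamma',\gamma')=E_{ij}\theta_i\theta_j+r\,\nabla_kE_{ij}\,\theta_i\theta_j\theta_k+\frac{r^2}2\nabla_l\nabla_kE_{ij}\,\theta_i\theta_j\theta_k\theta_l+O(r^3).$$
We average using (2). The contracted Bianchi identity gives $\Delta\operatorname{tr}E+2\operatorname{div}\operatorname{div}E=2\Delta\operatorname{Sc}$, so
$$\langle E(\gamma',\gamma')\rangle=\frac{\operatorname{tr}E(p)}n+\frac{\Delta\operatorname{Sc}(p)}{n(n+2)}r^2+O(r^3). \tag{6}$$
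Both displayed coefficients vanish, because $\operatorname{tr}E\equiv0$. The average of (4) is therefore $(s^2\langle\varphi\rangle')'=-\frac P9r^4+O(r^5)$, whence $\langle\varphi\rangle=-\frac P{180}r^4+O(r^5)$. Since $J=A\,(1+\varphi+\frac12\varphi^2+O(r^6))$, we obtain
$$\langle J\rangle=A+c\,r^{n+3}+O(r^{n+4}),\qquad c=\frac Q{72}-\frac P{180}. \tag{7}$$

### Step 3. Jensen's inequality

By (2), $\langle T_\theta\rangle=E/n$. By (2) again and $\operatorname{tr}E=0$,
$$Q=\frac{2|E|^2}{n(n+2)}\le2\,|\langle T_\theta\rangle|^2\le2\,\langle|T_\theta|^2\rangle=2P. \tag{8}$$

### Step 4. The perturbed balls

For a constant $\lambda$ and small $\rho>0$, set
$$\Omega_\rho=\{\exp_p(r\theta):0\le r<\rho+\delta(\theta)\},\qquad\delta=\lambda\rho^3q.$$
As $E$ is trace-free, $q$ is a spherical harmonic of degree two. Hence $\langle q\rangle=0$ and $\langle|\nabla q|^2\rangle=2nQ$, where the gradient is taken on the unit sphere.

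We expand about $r=\rho$, using (5), (7) and $\langle\delta\rangle=0$. For the volume,
$$\frac{\operatorname{Vol}(\Omega_\rho)}\sigma=\int_0^\rho\langle J\rangle\,dr+\bigl\langle J\delta+\tfrac12J'\delta^2\bigr\rangle_{r=\rho}+O(\rho^{n+5}).$$
This has the form required in Step 1, with $k=4$ and
$$v=\frac c{n+4}-\frac\lambda6Q+\frac{n-1}2\lambda^2Q. \tag{9}$$

For the area, write $g=dr^2+g_r$, where $r^{-2}g_r$ is the round metric up to $O(r^2)$. The area element of the graph $r=\rho+\delta$ is
$$J\sqrt{1+|d\delta|^2_{g_r}}\;d\theta=J(\rho+\delta,\theta)\Bigl(1+\tfrac12\lambda^2\rho^4|\nabla q|^2+O(\rho^6)\Bigr)d\theta.$$
Therefore
$$\frac{\operatorname{Area}(\partial\Omega_\rho)}\sigma=\bigl\langle J+J'\delta+\tfrac12J''\delta^2\bigr\rangle_{r=\rho}+n\lambda^2Q\rho^{n+3}+O(\rho^{n+4}),$$
which gives
$$a=c-\frac{n+1}6\lambda Q+\frac{(n-1)(n-2)}2\lambda^2Q+n\lambda^2Q. \tag{10}$$

Combining (3), (9) and (10),
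$$0\le a-(n-1)v=\frac{5Q-2P}{72(n+4)}+\Bigl(\frac{n+1}2\lambda^2-\frac\lambda3\Bigr)Q. \tag{11}$$
Take $\lambda=\frac1{3(n+1)}$, so that the bracket equals $-\frac1{18(n+1)}$. Multiplying (11) by $72(n+4)$ gives
$$0\le(Q-2P)-\frac{12}{n+1}\,Q.$$
Since $Q\ge0$ and $Q-2P\le0$ by (8), this forces $Q=0$ and then $P=0$. Thus all sectional curvatures at $p$ equal $K$. ∎

**Remarks.** (a) Step 2 derives $\operatorname{Sc}\le n(n-1)K$ from (1) alone. So when $V$ has finite volume, it suffices to assume the scalar curvature lower bound on average, as in [C2, Remark 1.2].

(b) As a check on the constants, take $n=3$ and $\lambda=0$. Then $Q=\frac2{15}|E|^2$ and $P=\frac7{15}|E|^2$, so the right side of (11) is $-|E|^2/1890$. This agrees with the coefficient found in [E].

## Appendix. The entropy theorems

The proof of Theorem 1 is complete and does not use this appendix. The entropy results of [C2] have independent interest, and we show that they too have short proofs.

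The test functions and the reference function $\Phi$ below are Cheng's. There are two simplifications. One integration by parts replaces his term-by-term expansion. An average over radii replaces his use of minimizers, barriers and exhaustion.

Let $n\ge2$. For $\int u^2=1$, put
$$e_t(u)=4t|\nabla u|^2-u^2\log u^2-\bigl(n+\tfrac n2\log4\pi t\bigr)u^2,$$
$$\mathcal L(u,t)=\int e_t(u),\qquad\mathcal W(u,t)=\mathcal L(u,t)+t\int\operatorname{Sc}\,u^2.$$
Let $L(V,t)$ and $\mu(V,t)$ be the respective infima over such $u\in W^{1,2}_0(V)$. Write $G_t=(4\pi t)^{-n/2}e^{-d(p,\cdot)^2/4t}$.

**Proposition A** ([C2, Theorem 1.3]). *Let $\eta_t$ be bounded in $C^1$ and supported in a fixed compact subset of $V$. Suppose that on a fixed normal coordinate ball about $p$ we have $\eta_t^2=e^\psi$, where*
$$\psi(0)=O(t),\qquad\partial_i\psi=\tfrac23\operatorname{Ric}_{ij}(p)x^j+O(|x|^2+t).$$
*Let $u_t=Z^{-1/2}G_t^{1/2}\eta_t$, where $Z=\int G_t\eta_t^2$. Then, with curvatures evaluated at $p$,*
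$$\mathcal L(u_t,t)=-\operatorname{Sc}\,t-\bigl(\Delta\operatorname{Sc}+\tfrac16|\operatorname{Rm}|^2\bigr)t^2+o(t^2),\qquad
\mathcal W(u_t,t)=-\tfrac16|\operatorname{Rm}|^2t^2+o(t^2).$$

These assumptions hold for Cheng's class $\mathcal B_p(V)$. His unnormalized formulas follow on multiplying by $Z=1+\psi(0)+\frac13\operatorname{Sc}\,t+o(t)$.

*Proof.* Contributions from outside the ball, and from its boundary, are exponentially small in $1/t$, and we omit them. We use the notation of Section 2 with $K=0$, so the volume form is $e^\varphi dx$. Formulas (4)–(6) hold for every metric.

Put $w=\psi+\varphi$. Let $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to $G_t\,dx$, and let $\mathbb E_\nu$ refer to $\nu=Z^{-1}G_te^w\,dx$. By the Gauss lemma,
$$\mathcal L=\mathbb E_\nu\Bigl[\frac{r^2}{2t}-n-r\psi'-\psi+t|\nabla\psi|^2\Bigr]+\log Z.$$
The Euclidean divergence theorem for the field $G_te^wx$ gives $\mathbb E_\nu[r^2/2t-n]=\mathbb E_\nu[rw']$. Hence
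$$\mathcal L=\mathbb E_\nu[(r\varphi)']+t\,\mathbb E_\nu|\nabla\psi|^2+(\log Z-\mathbb E_\nu w). \tag{12}$$

We have $w=O(r^2+t)$ and $\mathbb E r^j=O(t^{j/2})$. Expanding $e^w$ therefore gives, for $F=O(r^2+t)$,
$$\mathbb E_\nu F=\mathbb EF+\operatorname{Cov}(F,w)+O(t^3),\qquad\log Z=\mathbb Ew+\tfrac12\operatorname{Var}w+O(t^3).$$
Let $h=\frac16\operatorname{Ric}_p(x,x)$, so that $\operatorname{Var}h=t\,\mathbb E|\partial h|^2=\frac29|\operatorname{Ric}|^2t^2$. Up to additive constants and errors $O(r^3+tr)$, the functions $(r\varphi)'$, $\psi$ and $w$ equal $-3h$, $2h$ and $h$. Thus (12) becomes
$$\mathcal L=\mathbb E[(r\varphi)']+\bigl(-3+4-\tfrac12\bigr)\operatorname{Var}h+o(t^2)=\mathbb E[(r\varphi)']+\tfrac19|\operatorname{Ric}|^2t^2+o(t^2).$$

By (4) and (6),
$$\langle(r\varphi)'\rangle=-\frac{\operatorname{Sc}}{2n}r^2-\frac14\Bigl(\frac{\Delta\operatorname{Sc}}{n(n+2)}+\frac P9\Bigr)r^4+O(r^5).$$
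The first Bianchi identity gives $R_{ikjl}R_{iljk}=\frac12|\operatorname{Rm}|^2$, so (2) yields $n(n+2)P=|\operatorname{Ric}|^2+\frac32|\operatorname{Rm}|^2$. Substituting $\mathbb Er^2=2nt$ and $\mathbb Er^4=4n(n+2)t^2$ proves the formula for $\mathcal L$. The formula for $\mathcal W$ follows from $\mathbb E_\nu\operatorname{Sc}=\operatorname{Sc}(p)+t\Delta\operatorname{Sc}(p)+o(t)$. ∎

**Proposition B** ([C2, Theorem 3.1]). *We have $L(M_K^n,t)=\ell(t)+o(t^2)$, where*
$$\ell(t)=-n(n-1)Kt-\tfrac13n(n-1)K^2t^2.$$

We use two classical facts.

* *Pólya–Szegő* [B]. Symmetric decreasing rearrangement on $M_K^n$ preserves the distribution of $|u|$ and does not increase $\int|\nabla u|^2$.
* *Bakry–Émery* (see [BL, §3]). If $\nu=e^{-\Psi}dr$ is a probability measure on an open interval and $\Psi''\ge1/(2t)$, then $\int f^2\log\bigl(f^2/\int f^2d\nu\bigr)\,d\nu\le4t\int f'^2\,d\nu$.

*Proof.* Proposition A gives the upper bound, since $|\operatorname{Rm}|^2=2n(n-1)K^2$ on $M_K^n$. For the lower bound, let $\Phi=(G_te^\psi)^{1/2}$ with
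$$\psi=\tfrac13(n-1)Kr^2+b_1r^4+b_2tr^2+b_3r^6.$$
Define
$$\begin{aligned}\mathcal R&=-4t\frac{\Delta\Phi}\Phi-\log\Phi^2-n-\frac n2\log4\pi t\\
&=(n-1)\Bigl(\frac{rs'}s-1\Bigr)+r\psi'-\psi-t\,(2\Delta\psi+\psi'^2).\end{aligned}$$
This is a smooth function of $(r^2,t)$ in which the monomial $r^2$ has coefficient zero. Choose $b_1,b_2,b_3$ in turn so that $r^4$, $tr^2$ and $r^6$ have coefficients $0$, $0$ and $1$. With $\mathcal R_0=\mathcal R|_{r=0}$, we then have
$$\mathcal R=\mathcal R_0+r^6+O(r^8+tr^4+t^2r^2).$$
Fix a small $r_1>0$. For $0<r\le r_1$ and small $t$,
$$\mathcal R\ge\mathcal R_0-Ct^3,\qquad-\bigl(\log(\Phi^2A)\bigr)''=\frac1{2t}-\psi''+\frac{n-1}{s^2}\ge\frac1{2t},\qquad4t\frac{\Phi'}\Phi\ge-2r, \tag{13}$$
where the first bound uses Young's inequality.

Put $r_0=e^{-12}r_1$, and let $B_\rho$ be the ball about $p$ of radius $\rho\in[r_0,r_1]$. For $u=f\Phi$, integration by parts gives
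$$\int_{B_\rho}e_t(u)=\int_{B_\rho}\bigl(4t|\nabla f|^2-f^2\log f^2\bigr)\Phi^2+\int_{B_\rho}\mathcal Ru^2+4t\frac{\Phi'}\Phi(\rho)\int_{\partial B_\rho}u^2. \tag{14}$$

First take a fixed cutoff supported in $B_{r_0}$ and equal to $1$ near $p$, and let $f$ be the multiple of it for which $\int u^2=1$. Then (14) equals $\log Z_0+\mathcal R_0+O(t^3)$, where $Z_0=\int_{B_{r_0}}\Phi^2$. So Proposition A shows that
$$\ell_1:=\log Z_0+\mathcal R_0-Ct^3=\ell(t)+o(t^2).$$

Now let $u$ be any normalized function. By rearrangement, we may assume that it is nonnegative, radial and nonincreasing. Let $m(\rho)=1-\int_{B_\rho}u^2$. By (13), Bakry–Émery applies to the normalization of $\Phi^2A\,dr$ on $(0,\rho)$. It bounds the first term on the right of (14) below by $(1-m)\log Z_0$. The other two bounds in (13) then give
$$\int_{B_\rho}e_t(u)\ge(1-m)\ell_1+2\rho\,m'.$$

Outside $B_\rho$, monotonicity gives $u^2\le1/\operatorname{Vol}(B_{r_0})$. Put $N=\frac14\log(1/t)$. For small $t$, independently of $u$, we have there
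$$e_t(u)\ge\bigl(\tfrac n2\log(1/t)-C'\bigr)u^2\ge(\ell_1+2N)u^2.$$
Adding the two regions,
$$\mathcal L(u,t)-\ell_1\ge2(\rho m'+Nm)=2\rho^{1-N}(\rho^Nm)'.$$
Multiply by $N\rho^{N-1}$ and integrate over $[r_0,r_1]$. Since $0\le m\le1$ and $(r_0/r_1)^N=t^3$, we get
$$\mathcal L(u,t)\ge\ell_1-\frac{2Nt^3}{1-t^3}=\ell(t)+o(t^2).\qquad∎$$

**Corollary C** ([C2, Theorems 1.6 and 1.8]).

1. *If $\mu(V,t)\ge\mu(M_K^n,t)-o(t^2)$, then $|\operatorname{Rm}|^2\le2n(n-1)K^2$ on $V$. If also $K\operatorname{Sc}\ge n(n-1)K^2$, which is automatic for $K=0$, then $\operatorname{Sec}\equiv K$.*
2. *If $\operatorname{Sc}\ge n(n-1)K$ on $V$ and $L(V,t)\ge L(M_K^n,t)-o(t^2)$, then $\operatorname{Sec}\equiv K$.*

*Proof.* Compare Propositions A and B at each $p\in V$, noting that $\mu(M_K^n,t)=L(M_K^n,t)+n(n-1)Kt$. In case 2, the terms of order $t$ give $\operatorname{Sc}\equiv n(n-1)K$, so $\Delta\operatorname{Sc}=0$. In both cases the terms of order $t^2$ give $|\operatorname{Rm}|^2\le2n(n-1)K^2$.

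Let $\operatorname{Rm}_K$ be the tensor of constant curvature $K$. Then
$$|\operatorname{Rm}-\operatorname{Rm}_K|^2=|\operatorname{Rm}|^2-4K\operatorname{Sc}+2n(n-1)K^2,$$
and the right side is at most $0$ whenever $K\operatorname{Sc}\ge n(n-1)K^2$. ∎

## References

[B] A. Baernstein II, *Symmetrization in Analysis*, Cambridge University Press, 2019.

[BL] S. G. Bobkov and M. Ledoux, From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities, *Geom. Funct. Anal.* 10 (2000), 1028–1052.

[BZ] Yu. D. Burago and V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.

[C1] L. Cheng, On local rigidity theorems with respect to the scalar curvature, arXiv:2310.05011.

[C2] L. Cheng, Power series expansions for logarithmic Sobolev, $\mathcal W$-functionals and rigidity theorems, arXiv:2409.06117.

[CL] L. Cheng and Z. Lu, Local rigidity for the sharp Nash inequality, arXiv:2610.32560.

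[E] M. Eichmair, The size of isoperimetric surfaces in 3-manifolds and a rigidity result for the upper hemisphere, arXiv:0706.3483.

[GV] A. Gray and L. Vanhecke, Riemannian geometry as determined by the volumes of small geodesic balls, *Acta Math.* 142 (1979), 157–198.

[N] S. Nardulli, The isoperimetric profile of a smooth Riemannian manifold for small volumes, *Ann. Global Anal. Geom.* 36 (2009), 111–131.

[PX] F. Pacard and X. Xu, Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.* 128 (2009), 275–295.

[Y] R. Ye, Foliation by constant mean curvature spheres, *Pacific J. Math.* 147 (1991), 381–396.
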